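\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Short parameters and fast evaluation of confluent hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By interpolating in one parameter and telescoping in the other, we show that Kummer's function ${}_1F_1(a;b;z)$ can be computed to $p$ bits in $O(p^{1.49})$ bit operations for arbitrary complex $a,b,z$. Functions with one free parameter, such as $J_\nu(z)$ and the incomplete gamma function, take $O(p^{4/3+\varepsilon})$ bit operations for arbitrary complex parameter and argument. The best published bound in both cases, $p^{3/2+o(1)}$, dates from the 1980s.
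\end{abstract}

\maketitle

\section{Introduction}
Most classical special functions are instances of the regularized hypergeometric series
\begin{equation}\label{eq:F}
F(a_1,\dots,a_r;b_1,\dots,b_s;z)=\sum_{n\ge0}\frac{(a_1)_n\cdots(a_r)_n}{\Gamma(b_1+n)\cdots\Gamma(b_s+n)}\frac{z^n}{n!},\qquad r\le s+1 .
\end{equation}
When the parameters $a_i,b_j$ are algebraic, binary splitting and the bit-burst algorithm give $p$ bits of its value in $p^{1+o(1)}$ bit operations (\cite{BZ}, \cite{CC90}, \cite{vdH}). These methods need the parameters to have a short description. For arbitrary complex parameters, P.~Borwein \cite{Bor} and D.~and G.~Chudnovsky \cite{CC88} summed the series by baby steps and giant steps, at a cost of
\begin{equation}\tag{*}\label{eq:old}
p^{3/2+o(1)} .
\end{equation}
Later work has extended this method and given faster practical variants (\cite{Zie}, \cite{Joh14}, \cite{Joh16}, \cite{Joh21}). We know of no published improvement of the exponent, even with a single non-algebraic parameter. For instance, \eqref{eq:old} is the bound used in the recent paper \cite[\S1.4.1]{Joh26} for gamma and polygamma values at arbitrary complex points.

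In this article we lower the exponent for the whole confluent family. For every $\varepsilon>0$ and arbitrary complex values of \emph{all} the displayed variables (away from singularities), we give deterministic algorithms of the following bit complexity:
$$\begin{aligned}
{}_1F_1(a;b;z),\quad U(a,b,z)&:\qquad O(p^{70/47+\varepsilon}),\qquad 70/47=1.4893\ldots,\\
J_\nu(z),\quad Y_\nu(z),\quad I_\nu(z),\quad K_\nu(z),\quad \gamma(\nu,z),\quad D_\nu(z)&:\qquad O(p^{4/3+\varepsilon}).
\end{aligned}$$
The first line is Theorem \ref{thm:two} and Example \ref{ex:U}; it includes the Whittaker and Coulomb functions. The second line follows from Theorem \ref{thm:one}, which treats series \eqref{eq:F} of any order whose parameters move along a line.

The method replaces a parameter with $p$ bits by many parameters with $O(\log p)$ bits. This is done with an interpolation formula whose weights are themselves hypergeometric terms. One side of the formula is evaluated with the help of the multipoint evaluation algorithm of Kedlaya and Umans \cite{KU}. The other side satisfies a recurrence in the remaining parameter, so the formula can be applied a second time.

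Two cautions are in order. The bounds are asymptotic, and we have not implemented the algorithms. Also, the method stops at two free parameters: for
$${}_2F_1(a,b;c;z)$$
with $a,b,c$ all arbitrary, we cannot improve on \eqref{eq:old} (Remark \ref{rem:three}).

Section 2 proves the interpolation formula and illustrates it. Section 3 develops the algorithmic tools and turns the formula into a procedure for removing a long parameter. Sections 4 and 5 apply the procedure to functions with one and two free parameters.

\section{The interpolation formula and two first examples}\label{sec:interp}
Let $\lambda$ and $K$ be positive integers, with $\lambda$ odd. Put
$$\mathcal U=\Big\{u\in\tfrac1\lambda\big(\Z+\tfrac12\big):|u|<K\Big\},\qquad \omega(u)=\prod_{v\in\mathcal U}(u-v).$$
The polynomial $\omega$ is even of degree $2\lambda K$. Its zeros fall into only $\lambda$ classes modulo $1$, represented by $\tau_j=(j+\frac12)/\lambda$, $0\le j<\lambda$. For a complex number $\xi$ with $|\xi|\le 1/(4\lambda)$, define the weights
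$$w_k=\frac{(-1)^k\omega(0)}{\omega(\xi+k)}\quad(k\in\Z),\qquad
\sigma(u)=\frac{\pi\,\omega(0)}{\omega'(u)\sin\pi(\xi-u)}\quad(u\in\mathcal U),$$
and set $\sigma(u)=0$ for $u\notin\mathcal U$.

\begin{proposition}\label{prop:interp}
If a vector function $X$ is holomorphic on $|u|\le4K$, then
$$\Big\|\sum_{|k|\le3K}w_kX(\xi+k)-\sum_{u\in\mathcal U}\sigma(u)X(u)\Big\|\le 12K\,4^{-\lambda K}\max_{|u|\le 4K}\|X(u)\| .$$
\end{proposition}
\begin{proof}
The difference on the left is the sum of the residues of
$$\frac{\omega(0)}{\omega(u)}\,\frac{\pi X(u)}{\sin\pi(u-\xi)}$$
inside the circle $|u-\xi|=3K+\frac12$. On this circle $|\sin\pi(u-\xi)|\ge1$ and $3K\le|u|\le4K$. Hence $|\omega(u)|\ge(2K)^{2\lambda K}$ there, while $|\omega(0)|\le K^{2\lambda K}$.
\end{proof}

This is Hermite's remainder formula with the Cauchy kernel replaced by a periodic one, as in Dougall's treatment of bilateral series \cite{Dou}. The properties of the weights are described with the polynomials
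$$N(u)=\prod_{j=0}^{\lambda-1}(K-u-\tau_j),\qquad D(u)=\prod_{j=0}^{\lambda-1}(K+u+\tau_j).$$

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(a)] For all $k\in\Z$ and all $u\in\frac1\lambda(\Z+\frac12)$,
$$w_{k+1}D(\xi+k)=w_kN(\xi+k),\qquad \sigma(u+1)D(u)=\sigma(u)N(u).$$
\item[(b)] $|\sigma(u)|\le2\pi$.
\item[(c)] Let $w_k^0$ be the value of $w_k$ at $\xi=0$. Then $w_k^0>0$ for $|k|\le K$, and
$$|w^0_k|\le e^{-\lambda k^2/(9K)}\quad(|k|\le3K),\qquad w_k^0\ge e^{-2\lambda k^2/K}\quad(|k|\le K/2).$$
If $\lambda^2K|\xi|\to0$, then $w_k=(1+o(1))w_k^0$ uniformly in $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have
\begin{equation}\label{eq:omega}
\omega(u)=\prod_{l=1}^{2K}D(u-l).
\end{equation}
Since $\lambda$ is odd and $\tau_{\lambda-1-j}=1-\tau_j$, we also have $D(u-2K)=-N(u)$. Thus $\omega(u+1)N(u)=-\omega(u)D(u)$, which gives the first recurrence. Differentiating this identity gives the second when $u,u+1\in\mathcal U$. If only $u$ lies in $\mathcal U$ then $N(u)=0$, and if only $u+1$ does then $D(u)=0$. So in all other cases both sides vanish.

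(b) With $n=\lambda K$, we have $|\omega(0)/\omega'(u)|=\lambda^{-1}(\frac12)_n^2/(l!\,(2n-1-l)!)$ for some $0\le l<2n$. This is at most $1/\lambda$, because $(\frac12)_n^2\le n!\,(n-1)!$. Also $|\sin\pi(\xi-u)|\ge1/(2\lambda)$.

(c) We have $w^0_{-k}=w^0_k$, and by (a), for $k\ge0$,
$$w_k^0=\prod_t\frac{K-t}{K+t},\qquad t\in\tfrac1\lambda(\Z+\tfrac12),\quad 0<t<k .$$
The sum of these $t$ is $\lambda k^2/2$. A factor lies in $(0,e^{-2t/K}]$ if $t<K$, is at least $e^{-3t/K}$ if $t\le K/2$, and always has modulus below $1$. The bounds follow. Finally, $w_k^0/w_k=\prod_{v\in\mathcal U}(1+\xi/(k-v))$ has $2\lambda K$ factors, and $|k-v|\ge1/(2\lambda)$.
\end{proof}

To get $P$ bits from Proposition \ref{prop:interp} we take $\lambda K\approx P$. The next two examples show informally what is gained; the proofs come in later sections.

\begin{example}
Write $x=\beta+\xi$, where $\beta$ is a Gaussian rational with $O(\log P)$ bits, and take $X(u)=1/\Gamma(\beta+u)$. Then
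$$\frac1{\Gamma(x)}\sum_{|k|\le3K}\frac{w_k}{(x)_k}\approx\sum_{u\in\mathcal U}\frac{\sigma(u)}{\Gamma(\beta+u)} .$$
The sum on the left has $O(P/\lambda)$ terms. The sum on the right splits into $\lambda$ hypergeometric sums with short parameters. The long number $x$ enters each of them only through one factor $1/\sin\pi(\xi-\tau_j)$.
\end{example}

\begin{example}
Let $X(u)$ consist of $F(\beta+u;b;z)$ and its derivative in $z$. By contiguity, the first sum in Proposition \ref{prop:interp} is a $2\times2$ matrix of rational functions applied to $X(\xi)$. A block of $m$ consecutive terms has degree about $\lambda m$ in $a=\beta+\xi$, but only about $m$ in $b$ and $z$. The number of terms has dropped by a factor $\lambda$, so the total dependence on $b$ and $z$ has become $\lambda$ times lighter.
\end{example}

\section{Short parameters}
\subsection{Conventions}
The working precision $P$ tends to infinity. The symbol $\tO$ hides powers of $\log P$. A task costs $O^*(T)$ if, for every $\varepsilon>0$, some deterministic algorithm performs it in $O(TP^\varepsilon)$ bit operations on a random access machine. We use fast arithmetic for integers and polynomials, fast univariate evaluation and interpolation \cite{GG}, and quasi-linear algorithms for $\pi$ and the elementary functions \cite{BZ}.

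A number \emph{has $h$ bits} if it equals $u/v$ with $u\in\Z[i]$, $v\in\Z$ and $|u|,|v|\le2^h$. It is \emph{dyadic} if $v$ is a power of $2$. Unless an error is specified, to \emph{compute} a number means to approximate it within $2^{-P'}$, for any prescribed $P'=\tO(P)$.

In our algorithms, all operands, reciprocals of divisors and inverses of matrices have norm $2^{\tO(P)}$. In every long product of matrices $T_k$ we have $\prod_k\max(1,\|T_k\|)=2^{\tO(P)}$. Only boundedly many such stages are nested. Rounding errors are therefore absorbed by $\tO(P)$ guard bits, and we track only truncation errors.

\subsection{Polynomials with short coefficients}
We use the following result.

\begin{theorem}[Kedlaya--Umans {\cite[\S4]{KU}}]\label{thm:KU}
Fix $n\ge1$ and $\varepsilon>0$, and let $d$ be sufficiently large. A polynomial in $n$ variables over $\Z/R\Z$, of degree less than $d$ in each variable, can be evaluated deterministically at any $L$ points in $O((d^n+L)^{1+\varepsilon}(\log R)^{1+\varepsilon})$ bit operations.
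\end{theorem}

A numerical version was proved in \cite{GHHKS}. It charges the full precision $P$ for every coefficient, and we need to pay only for the actual length of the coefficients. The next proof adapts the reduction of modular composition to multipoint evaluation in \cite{KU}, with digit strings in the role of polynomials.

\begin{lemma}\label{lem:eval}
Let $f\in\Z[i][Y_1,Y_2]$ have degree less than $\delta_j$ in $Y_j$ and coefficients with $H$ bits, where $\delta_1,\delta_2\le H=\tO(P)$. Consider $L\le P^{O(1)}$ points whose coordinates are dyadic, with $O(P)$ bits and modulus $P^{O(1)}$. The values of $f$ at these points can be computed in $O^*(H\delta_1\delta_2+LP)$ bit operations.
\end{lemma}
\begin{proof}
Treat the real and imaginary parts of the coefficients separately, and rescale the variables by a power of $2$. This multiplies $H$ by $O(\log P)$. We may thus assume that $f$ has integer coefficients, that all coordinates have modulus at most $1$, and that $H\ge\log P$.

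Fix a small $\eta>0$ and put $d=\lceil P^\eta\rceil$. Writing exponents in base $d$, we get
$$f(Y_1,Y_2)=\tilde f(Y_1,Y_1^d,Y_1^{d^2},\dots,Y_2,Y_2^d,Y_2^{d^2},\dots).$$
Here $\tilde f$ has $n=O_\eta(1)$ variables and degree less than $d$ in each, and $d^n\le d^2\delta_1\delta_2$.

Let $t_0=i2^{-H}$. A complex number of modulus at most $1$ is within $O(2^{-HE})$ of $W(t_0)$, for some $W\in\Z[t]$ of degree at most $E+1$ with coefficients bounded by $4^H$. Indeed, the even coefficients can be read off from the binary digits of the real part, and the odd ones from the imaginary part. For each of the $L$ points, compute the $n$ arguments of $\tilde f$ and encode them in this way as $W_1,\dots,W_n$, with $E=\tO(P/H)$. The required value is then approximated well enough by $g(t_0)$, where
$$g(t)=\tilde f(W_1(t),\dots,W_n(t))\in\Z[t].$$

The degree of $g$ is less than some $L_0=O(dE)$, and its coefficients are bounded by $2^Hd^n((E+2)4^H)^{nd}$. Take a prime in $(L_0,2L_0]$, and let $R$ be its least power exceeding twice this bound. Then $\log R=O(dH)$. Working modulo $R$, evaluate all the $W_l$ at $t=0,\dots,L_0-1$. Evaluate $\tilde f$ at the resulting $LL_0$ points by a single call to Theorem \ref{thm:KU}. Then recover each $g$ by interpolation, which is possible since differences of the nodes are units. Finally obtain $g(t_0)$ by shifts and additions. The total cost is
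$$\tO\big((d^2\delta_1\delta_2+LdE)^{1+\varepsilon}(dH)^{1+\varepsilon}\big),$$
and $\eta,\varepsilon$ are arbitrary.
\end{proof}

\subsection{Matrix products}
Two classical bounds will be used.
\begin{itemize}
\item \emph{Binary splitting} (\cite{BZ}, \cite{CC90}). The product of $n$ matrices of size $\rho\le P$ over $\Z[i]$, with $H$-bit entries, costs $\tO(\rho^3nH)$.
\item \emph{Baby steps and giant steps} (\cite{Bor}, \cite{CC88}). Let $T(Y)$ be a polynomial matrix of bounded size and degree, with complex coefficients of modulus $P^{O(1)}$, and let $n=\tO(P)$. Then $T(n-1)\cdots T(0)$ costs $\tO(n^{1/2}P)$. One expands the product of $m=\lceil n^{1/2}\rceil$ consecutive factors, rounds its coefficients, and evaluates it exactly at the multiples of $m$.
\end{itemize}

The next lemma uses the fact that a block of factors has short coefficients. The same fact underlies rectangular splitting \cite{Joh14}. The balance in part (a), between the size of one polynomial and the number of its evaluations, is like the one in Harvey's algorithm for Bernoulli numbers \cite{Har}.

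\begin{lemma}\label{lem:prod}
Let $1\le H\le P^{2/3}$, $n=O(P/H)$ and $\rho\le P$. Let $T$ be a $\rho\times\rho$ matrix over $\Z[i][Y,V]$, of degree $O(H)$ in $Y$ and $O(1)$ in $V$, whose coefficients have $\tO(H)$ bits. Let $y,v$ be dyadic, with $O(P)$ bits and modulus $P^{O(1)}$. Then $T(y+n-1,v)\cdots T(y,v)$ can be computed in
\begin{enumerate}
\item[(a)] $O^*(\rho^3P^{4/3})$ bit operations if $T$ does not involve $V$;
\item[(b)] $O^*(\rho^3P^{3/2}H^{-1/4})$ bit operations in general.
\end{enumerate}
The same holds for the product in the opposite order.
\end{lemma}
\begin{proof}
Expand $Q(Y,V)=T(Y+m-1,V)\cdots T(Y,V)$ exactly with a product tree. It has degree $O(mH)$ in $Y$ and $O(m)$ in $V$, and its coefficients have $\tO(mH)$ bits. So each entry has total size $\tO(m^2H^2)$ in case (a) and $\tO(m^3H^2)$ in case (b). The expansion costs $\tO(\rho^3)$ times this size.

Evaluate $Q$ at the points $(y+lm,v)$ by Lemma \ref{lem:eval}, and multiply the results. A last incomplete block is treated in the same way. The costs in the two cases are
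$$O^*\Big(\rho^3\Big(m^2H^2+\frac{P^2}{mH}\Big)\Big),\qquad O^*\Big(\rho^3\Big(m^3H^2+\frac{P^2}{mH}\Big)\Big).$$
Take $m=\lceil P^{2/3}/H\rceil$ and $m=\lceil P^{1/2}H^{-3/4}\rceil$ respectively.
\end{proof}

All these bounds apply to weighted sums as well. Suppose that $\gamma_{k+1}/\gamma_k=f(y+k)/g(y+k)$ and $A=\hat A/q$, with polynomials $f,g,q$ and a polynomial matrix $\hat A$. Then
\begin{equation}\label{eq:block}
\sum_{k=0}^{n-1}\frac{\gamma_k}{\gamma_0}A(y+k-1)\cdots A(y)
\end{equation}
is the lower left block of
$$\frac{T(y+n-1)\cdots T(y)}{\prod_{k=0}^{n-1}(gq)(y+k)},\qquad T=\begin{pmatrix}f\hat A&0\\ gqI&gqI\end{pmatrix}.$$

\subsection{Removing a long parameter}
We now turn Proposition \ref{prop:interp} into an algorithm for a general linear difference system. One difficulty is that the matrix multiplying the unknown could be singular. We avoid this by adding one node very close to the point of evaluation.

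\begin{proposition}\label{prop:remove}
Let $1\le\rho,G\le P^{1/10}$. Let $\lambda$ be the least odd integer $\ge(PG^2)^{1/3}$, and put $K=\lceil P/\lambda\rceil$. Let $x$ be dyadic with $O(P)$ bits and $|x|\le P$, and let $\Omega$ be the disc $|y-x|\le5K$. Suppose that
\begin{itemize}
\item $X:\Omega\to\C^\rho$ is holomorphic and $\|X\|\le2^{P/2}$;
\item $X(y+1)=A(y)X(y)$, where $A=\hat A/q$, and the given polynomials $\hat A,q$ over $\Z[i]$ have bounded degree and coefficients with $\tO(\lambda)$ bits;
\item $\|A^{\pm1}\|\le e^G$ and $|q|\ge2^{-\tO(\lambda)}$ on $\Omega$.
\end{itemize}
Then $X(x)$ can be found with error $O(2^{-P})$ in $O^*(\rho^3\lambda P)$ bit operations, plus the cost of computing $X$ at $\lambda$ points of $\Omega$ with $O(\log P)$ bits and at one point of $\Omega$ with $O(\lambda)$ bits.
\end{proposition}
\begin{proof}
Round $x$ to dyadic numbers $\beta$ and $x_0$, with $O(\log P)$ and $O(\lambda)$ bits respectively, so that
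$$\xi=x-\beta,\quad|\xi|\le P^{-3},\qquad \eta=x-x_0,\quad|\eta|\le e^{-3\lambda}.$$
If $\eta=0$ there is nothing to do. Otherwise $|\eta|\ge2^{-O(P)}$. The function
$$u\longmapsto\eta\,\frac{X(\beta+u)-X(x_0)}{\beta+u-x_0}$$
is holomorphic on $|u|\le4K$, and it is $O(2^{P/2})$ there by the maximum principle. Since $\lambda K\ge P$, Proposition \ref{prop:interp} gives
\begin{equation}\label{eq:system}
S\,X(x)=\Big(\sum_{|k|\le3K}\gamma_k\Big)X(x_0)+\sum_{u\in\mathcal U}\frac{\eta\,\sigma(u)}{\beta+u-x_0}\big(X(\beta+u)-X(x_0)\big)+O(2^{-P}).
\end{equation}
Here
$$\gamma_k=\frac{\eta\,w_k}{\eta+k},\qquad S=\sum_{|k|\le3K}\gamma_kA_k,$$
and $A_k$ is the product of $|k|$ matrices $A(x+l)^{\pm1}$ that carries $X(x)$ to $X(x+k)$.

By Lemma \ref{lem:weights}(c), the term $k=0$ of $S$ is $(1+o(1))I$. The remaining terms have total norm
$$O(|\eta|)\sum_{|k|\le3K}e^{G|k|-\lambda k^2/(9K)}=O\big(Ke^{-3\lambda+9KG^2/(4\lambda)}\big)=o(1),$$
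because $KG^2/\lambda\le(1+o(1))\lambda$. Hence $S=I+o(1)$, and \eqref{eq:system} determines $X(x)$ within $O(2^{-P})$. It remains to compute the sums.

\emph{The sums over $k$.} At $y=x+k$ we have
$$\frac{\gamma_{k+1}}{\gamma_k}=\frac{N(y-\beta)\,(y-x_0)}{D(y-\beta)\,(y+1-x_0)} .$$
After clearing denominators, this is a quotient of polynomials of degree $\lambda+1$ with $\tO(\lambda)$-bit coefficients. Each linear factor in the displayed denominator has modulus at least $1/(4\lambda)$, except for a single factor $\eta$ at $k=-1$. Apply Lemma \ref{lem:prod}(a) with $H=\lambda$ to \eqref{eq:block}, starting at $x-3K$. This gives $\gamma_{-3K}^{-1}SA_{-3K}^{-1}$. The same lemma gives $A_{-3K}^{-1}=A(x-1)\cdots A(x-3K)$ and, by \eqref{eq:omega}, the number $\gamma_{-3K}$. Note that $\|A_{-3K}^{\pm1}\|\le e^{3KG}=2^{O(P)}$. So $S$ costs $O^*(\rho^3P^{4/3})$, which is $O^*(\rho^3\lambda P)$. The scalar sum $\sum\gamma_k$ is the case $A=1$.

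\emph{The sum over $u$.} Split it into the $\lambda$ classes $u=\tau_j-K+k$, $0\le k<2K$. By Lemma \ref{lem:weights}(a), each class reduces to a sum \eqref{eq:block} applied to $X(\beta+\tau_j-K)$, together with a scalar sum of the same kind. The initial weight of a class costs $\tO(P)$, being a product of $O(P)$ short rational factors and a few elementary ones. The $2K$ matrices of a class have entries with $\tO(\lambda)$ bits. Each entry is found in time $\tO(\lambda)$, using the factored forms of $N$ and $D$. Binary splitting therefore costs $\tO(\rho^3P)$ per class, and $\tO(\rho^3\lambda P)$ in all.
\end{proof}

\subsection{Hypergeometric vectors}\label{sec:hyp}
We collect here the standard facts on \eqref{eq:F} in the uniform shape that we need. Fix $r\le s+1$ and a compact set $\mathcal Z\subset\C\setminus\{0\}$, contained in $|z|<1$ if $r=s+1$. Rounded arguments will lie in a slightly larger set of the same kind. Put $\theta=z\,d/dz$ and
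$$X=(F,\theta F,\dots,\theta^sF)^{\mathsf T}.$$
Let $\Lambda=1-z$ if $r=s+1$, and $\Lambda=1$ otherwise. The hypergeometric equation reads $\theta X=\Theta X$, where $\Theta$ is the companion matrix of the monic polynomial
$$\Lambda^{-1}\Big(t\prod_j(t+b_j-1)-z\prod_i(t+a_i)\Big).$$
Termwise comparison gives the contiguity relations
\begin{equation}\label{eq:contig}
a_i\,X|_{a_i\to a_i+1}=(a_i+\Theta)X,\qquad X|_{b_j\to b_j-1}=(b_j-1+\Theta)X .
\end{equation}
Evaluating the characteristic polynomial at $-a_i$ and $1-b_j$, we find
\begin{equation}\label{eq:det}
\det(a_i+\Theta)=\pm\frac{a_i}{\Lambda}\prod_j(b_j-1-a_i),\qquad
\det(b_j-1+\Theta)=\pm\frac z\Lambda\prod_i(b_j-1-a_i).
\end{equation}

\begin{lemma}\label{lem:hyp}
Let $z\in\mathcal Z$ and $|a_i|,|b_j|\le R$, where $2\le R=O(P)$.
\begin{enumerate}
\item[(a)] $\|X\|\le e^{O(R\log R)}$.
\item[(b)] There is a constant $\kappa$ with the following property. If $|z'-z|\le2^{-t}$ and $\kappa\log_2P\le t=O(P)$, then $X(z')=EX(z)$ for a matrix $E$ with $\|E\|\le2$, which can be computed in $\tO(P^{3/2}t^{-1/2})$ bit operations.
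\item[(c)] If the parameters have $h\le P$ bits, and $z$ is dyadic with $O(P)$ bits, then $X$ can be computed in $\tO(hP)$ bit operations.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a large constant $C$, the terms with $n\ge CR$ decrease geometrically at a uniform rate. The terms with $n\le CR+1$ are at most $e^{O(R\log R)}$, since $|1/\Gamma(w)|\le e^{O(R\log R)}$ for $|w|=O(R)$. This also shows that $\tO(P)$ terms suffice to compute $X$.

(b) Near $\mathcal Z$ we have $\|z^{-1}\Theta\|=P^{O(1)}$. For large $\kappa$, the fundamental matrix normalized to be $I$ at $z$ therefore has norm at most $2$ on the disc of radius $P^{-\kappa/2}$ about $z$. Let $E$ be its value at $z'$. By Cauchy's estimate, the $n$-th term of the Taylor series for $E$ has norm at most $2^{1-nt/2}$, so $\tO(P/t)$ terms suffice. The equation $z\Lambda X'=\Lambda\Theta X$ gives a recurrence of bounded order and degree for these terms, with leading coefficient $(n+1)z\Lambda$. Sum them by baby steps and giant steps.

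(c) This is the bit-burst algorithm (\cite{CC90}, \cite{vdH}). First let $b$ have $\tO(h)$ bits and $|b|=O(P)$, and suppose that it is not a pole of $\Gamma$. Shift $b$ into $1\le\operatorname{Re}b<2$, where $|\Gamma(b)|\ge e^{-O(P)}$, and use
$$\Gamma(b)=L^be^{-L}\sum_{n\ge0}\frac{L^n}{(b)_{n+1}}+O(Le^{-L})$$
with an integer $L=\tO(P)$. By binary splitting, $1/\Gamma(b)$ costs $\tO(hP)$.

Next round $z$ to $O(\log P)$ bits and sum \eqref{eq:F} and its derivatives at that point by binary splitting. The summation starts at the first $n$ for which no gamma factor has a pole. This costs $\tO(hP)$. Finally move to $z$ through $O(\log P)$ truncations of doubling length. Each step is as in (b), between points with $O(t)$ bits. Summed by binary splitting, it costs $\tO((P/t)(t+h))=\tO(hP)$.
\end{proof}

\section{Functions with one free parameter}
In the two theorems below, the complex inputs are given by approximations with $O(p)$ bits.

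\begin{theorem}\label{thm:one}
Fix polynomials $a_i(x),b_j(x)\in\Z x+\Q$. Assume that no difference $a_i-b_j$ is a constant integer, unless $a_i$ and $b_j$ are both constant. Let $x$ range over a compact subset of $\C$, and $z$ over a set $\mathcal Z$ as in \S\ref{sec:hyp}. Then, for every $\varepsilon>0$,
$$F(a_1(x),\dots,a_r(x);b_1(x),\dots,b_s(x);z)$$
can be found with error at most $2^{-p}$ in $O(p^{4/3+\varepsilon})$ bit operations.
\end{theorem}
\begin{proof}
The function is Lipschitz on compact sets. We may therefore assume that $x$ and $z$ are dyadic with $O(p)$ bits, and that $|\operatorname{Im}x|\ge2^{-2p}$. Put $P=Cp$, for a constant $C$ chosen below. Put $G=(\log P)^2$, and define $\lambda,K$ as in Proposition \ref{prop:remove}; then $P^{1/3}\le\lambda=\tO(P^{1/3})$. Round $z$ to a dyadic $z_0$ with $O(\lambda)$ bits and $|z-z_0|\le2^{-\lambda}$. Let $X(y)$ be the hypergeometric vector with parameters $a_i(y),b_j(y)$ and argument $z_0$. It is entire in $y$.

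We pass from $y$ to $y+1$ by changing one nonconstant parameter at a time by $\pm1$. By \eqref{eq:contig} this gives $X(y+1)=A(y)X(y)$, where $A$ is a fixed rational matrix in $y$ and $z_0$. By \eqref{eq:det} and the assumption on $a_i-b_j$, none of the determinants involved vanishes identically. The denominators of $A$ and $A^{-1}$ are products of nonzero constants, powers of $z_0$ and $\Lambda(z_0)$, and linear polynomials in $\Q[y]$.

Let $x'=x+7K$. On the disc $|y-x'|\le5K$ we have $K\le|y|\le13K$. So these denominators are bounded away from $0$ there, and $\|A^{\pm1}\|\le P^{O(1)}\le e^G$. Also $\|X\|\le2^{P/2}$ by Lemma \ref{lem:hyp}(a). Thus Proposition \ref{prop:remove} applies at $x'$. By Lemma \ref{lem:hyp}(c), the values it requires cost $\lambda\cdot\tO(P)+\tO(\lambda P)$. We obtain $X(x')$ with error $O(2^{-P})$ in $O^*(P^{4/3})$ bit operations.

Next,
$$X(x)=A(x)^{-1}A(x+1)^{-1}\cdots A(x'-1)^{-1}X(x').$$
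The product costs $O^*(P^{4/3})$, by Lemma \ref{lem:prod}(a) with $H=\lambda$. Each linear factor of the denominator has modulus $\gg2^{-2p}$ at $x+k$, and $\gg1$ for all but boundedly many $k$. So the product has norm at most $P^{O(K)}2^{C_0p}=2^{C_0p+o(P)}$, with $C_0$ independent of $C$. Taking $C=2C_0+4$ makes the error in $X(x)$ equal to $o(2^{-p})$.

Finally, Lemma \ref{lem:hyp}(b) moves the argument from $z_0$ to $z$. This costs $\tO(P^{3/2}\lambda^{-1/2})=\tO(P^{4/3})$ and at most doubles the error.
\end{proof}

Each of the following functions can therefore be evaluated in $O(p^{4/3+\varepsilon})$ bit operations. The formulas are taken from \cite{DLMF}.

\begin{example}\label{ex:gamma}
The incomplete gamma function is
$$\gamma(\nu,z)=z^\nu e^{-z}\,\Gamma(\nu)\,F(1;\nu+1;z).$$
The normalizing factor is covered too, since $1/\Gamma(\nu)=F(0;\nu;1)$.
\end{example}

\begin{example}\label{ex:bessel}
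For the Bessel functions we have
$$J_\nu(z)=(z/2)^\nu F(\,;\nu+1;-z^2/4),\qquad Y_\nu(z)=\frac{J_\nu(z)\cos\pi\nu-J_{-\nu}(z)}{\sin\pi\nu},$$
and similar formulas for $I_\nu$ and $K_\nu$. Orders at or near an integer need no separate algorithm. Indeed, $Y_\nu$ is entire in $\nu$, so we may perturb $\nu$ until $|\operatorname{Im}\nu|\ge2^{-2p}$ and then evaluate $J_{\pm\nu}$ to $4p$ bits.
\end{example}

\begin{example}
The parabolic cylinder function $D_\nu(z)$ is a combination of $F(x;\frac12;z^2/2)$ and $F(x+\frac12;\frac32;z^2/2)$, where $x=-\nu/2$. The coefficients are built from elementary functions and reciprocal gamma values. A non-confluent instance is the Legendre function $P_\nu(1-2z)=F(-\nu,\nu+1;1;z)$, for $0<|z|<1$.
\end{example}

\section{Functions with two free parameters}
Write $\M(a,b,z)=F(a;b;z)={}_1F_1(a;b;z)/\Gamma(b)$.

\begin{theorem}\label{thm:two}
Let $(a,b,z)$ range over a compact subset of $\C\times\C\times(\C\setminus\{0\})$. For every $\varepsilon>0$, the value $\M(a,b,z)$ can be found with error at most $2^{-p}$ in $O(p^{70/47+\varepsilon})$ bit operations.
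\end{theorem}

We first interpolate in $a$, with a small number $\mu$ of classes of nodes. The sum over the nodes still depends on the long parameter $b$. We show that it satisfies a difference system of order $2\mu+1$ in $b$, to which Proposition \ref{prop:remove} applies.

As before, we may assume that $a,b,z$ are dyadic with $O(p)$ bits and that $|\operatorname{Im}(a-b)|\ge2^{-2p}$. Put $P=4p$, let $\mu$ be the least odd integer $\ge P^{2/47}$, and set
$$J=\lceil P/\mu\rceil,\qquad a'=a+5J.$$
Round $z$ to a dyadic $z_0$ with $O(\mu)$ bits and $|z-z_0|\le2^{-\mu}$. Round $a'$ to a dyadic $\beta$ with $O(\log P)$ bits, so that $\xi=a'-\beta$ satisfies $|\xi|\le P^{-3}$. Throughout this section, $\mathcal U,w_k,\sigma,N,D$ are the objects of Section \ref{sec:interp} formed with $(\mu,J)$ in place of $(\lambda,K)$.

Abbreviate $\M(y,c)=\M(y,c,z_0)$, and let $X(y,c)$ be the vector $(\M,\theta\M)^{\mathsf T}$ at $z_0$. By \eqref{eq:contig},
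\begin{equation}\label{eq:theta}
\M(y,c-1)=(c-1)\M(y,c)+\theta\M(y,c),
\end{equation}
and $X(y+1,c)=A(y,c)X(y,c)$, where
\begin{equation}\label{eq:A}
A(y,c)=\frac1y\begin{pmatrix}y&1\\ z_0y&y+z_0+1-c\end{pmatrix},\qquad
A(y,c)^{-1}=\frac1{y+1-c}\begin{pmatrix}y+z_0+1-c&-1\\ -z_0y&y\end{pmatrix}.
\end{equation}
Let $A_k$ be the product of these matrices that carries $X(a',b)$ to $X(a'+k,b)$. For $y,c=O(J)$, Lemma \ref{lem:hyp}(a) gives $\|X(y,c)\|\le2^{o(P)}$. Hence, by Proposition \ref{prop:interp},
\begin{equation}\label{eq:level1}
S\,X(a',b)=\Phi+O(2^{-P}),\qquad S=\sum_{|k|\le3J}w_kA_k,\qquad \Phi=\sum_{u\in\mathcal U}\sigma(u)X(\beta+u,b).
\end{equation}

With so few classes we cannot afford an extra node very close to $a'$. We do not need one, because the recurrence in $a$ is close to the identity in a suitable basis.

\begin{lemma}\label{lem:S}
The matrix $S$ is invertible, $\|S^{-1}\|\le P^{O(1)}$, and $S$ can be computed in $O^*(P^{3/2}\mu^{-1/4})$ bit operations.
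\end{lemma}
\begin{proof}
Let $\Delta=\operatorname{diag}(1,J^{-1/2})$. For $y=a'+k$ with $|k|\le3J$ we have $|y|\asymp J$, so \eqref{eq:A} gives $\Delta A(y,b)^{\pm1}\Delta^{-1}=I+O(J^{-1/2})$. Consequently
$$\|\Delta A_k\Delta^{-1}-I\|\le e^{C|k|/\sqrt J}-1$$
for a constant $C$. Put $W=\sum_{|k|\le J}w_k^0$. By Lemma \ref{lem:weights}(c), this is a sum of positive terms, $W\gg(J/\mu)^{1/2}$, and $\sum_{|k|\le3J}w_k=(1+o(1))W$. Since $\mu\to\infty$, the same lemma gives
$$\sum_{|k|\le3J}|w_k|\big(e^{C|k|/\sqrt J}-1\big)\ll\sum_{k\in\Z}\frac{|k|}{\sqrt J}\,e^{-\mu k^2/(10J)}\ll\frac{\sqrt J}{\mu}=o(W).$$
Therefore $\Delta S\Delta^{-1}=W(I+o(1))$, which proves the first two claims.

The matrix $S$ is computed from \eqref{eq:block}, as in the proof of Proposition \ref{prop:remove}. Now the ratio of weights is $N(Y-\beta)/D(Y-\beta)$, and we keep $b$ as a second variable $V$. The resulting matrix $T$ has degree at most $\mu+1$ in $Y$ and $1$ in $V$, and its coefficients have $\tO(\mu)$ bits. Apply Lemma \ref{lem:prod}(b) with $H=\mu$.
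\end{proof}

We turn to $\Phi$. For a polynomial $R(u)$, put
$$\br{R}_c=\sum_{u\in\mathcal U}\sigma(u)R(u)\M(\beta+u,c),$$
and let $Z(c)\in\C^{2\mu+1}$ be the entire function with components
$$\br{u^l}_{c-1}\quad(0\le l<\mu),\qquad \br{u^l}_c\quad(0\le l\le\mu).$$
By \eqref{eq:theta}, $\Phi=(\br1_b,\ \br1_{b-1}-(b-1)\br1_b)^{\mathsf T}$. So it suffices to find $Z(b)$. The next lemma is an explicit case of creative telescoping \cite{Zei}; we need to control it as the order grows.

\begin{lemma}\label{lem:B}
We have $Z(c-1)=B(c)Z(c)$, where $B$ is an explicit matrix of degree $1$ in $c$. Its coefficients are Gaussian rationals with $\tO(\mu)$ bits over a common denominator. Moreover $\|B(c)^{\pm1}\|\le P^{O(\mu)}$ for $|c|\le J$.
\end{lemma}
\begin{proof}
Comparing coefficients of powers of $z_0$, one checks that
\begin{align}
\M(y,c-2)&=(c-2+z_0)\M(y,c-1)+z_0(y-c+1)\M(y,c),\label{eq:c1}\\
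\M(y-1,c-1)&=\M(y,c-1)-z_0\M(y,c).\label{eq:c2}
\end{align}
Put $u_*=c-1-\beta$ and $D^-(u)=D(u-1)$. From \eqref{eq:c1},
\begin{equation}\label{eq:m1}
\br R_{c-2}=(c-2+z_0)\br R_{c-1}+z_0\br{(u-u_*)R}_c .
\end{equation}
The recurrence for $\sigma$ in Lemma \ref{lem:weights}(a) holds on the whole grid, so shifting the summation variable produces no boundary terms. Thus \eqref{eq:c2} gives
$$\br{D^-}_{c-1}-z_0\br{D^-}_c=\sum_u\sigma(u+1)D(u)\M(\beta+u,c-1)=\br N_{c-1},$$
that is,
\begin{equation}\label{eq:m2}
\br{D^--N}_{c-1}=z_0\br{D^-}_c .
\end{equation}
Because $\mu$ is odd, $D^--N$ has degree $\mu$ and leading coefficient $2$.

Regard a vector of $\C^{2\mu+1}$ as a pair $(\varphi,\psi)$ of linear forms, on the polynomials of degree $<\mu$ and of degree $\le\mu$ respectively. Define $B(c)(\varphi,\psi)=(\varphi',\psi')$ by
\begin{equation}\label{eq:defB}
\varphi'(R)=(c-2+z_0)\varphi(R)+z_0\psi((u-u_*)R),\qquad
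\psi'(R)=\varphi(R),\qquad \psi'(D^--N)=z_0\psi(D^-),
\end{equation}
for all $R$ of degree $<\mu$. By \eqref{eq:m1} and \eqref{eq:m2}, $Z(c-1)=B(c)Z(c)$. The coefficients of $D^-$ and $N$ have modulus $P^{O(\mu)}$ and common denominator $(2\mu)^\mu$. This gives the claims on the coefficients and the norm of $B$.

Conversely, \eqref{eq:defB} expresses $\varphi$, $\psi(D^-)$ and all the values $\psi((u-u_*)R)$ in terms of $(\varphi',\psi')$, with a division only by $z_0$. For $|c|\le J$, each factor of
$$D^-(u_*)=\prod_{j=0}^{\mu-1}(J+c-2-\beta+\tau_j)$$
equals $c-4J+O(1)$, so it has modulus at least $2J$. Hence for $0\le l\le\mu$ we can write
$$u^l=\frac{u_*^l}{D^-(u_*)}\,D^-(u)+(u-u_*)R_l(u),\qquad\deg R_l<\mu,$$
with all coefficients bounded by $P^{O(\mu)}$. This recovers $\psi$ and proves the bound on $B(c)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:Z}
If $c$ has $h\le P$ bits and $|c|\le J$, then $Z(c)$ can be computed in $\tO(\mu^2P+\mu hP)$ bit operations.
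\end{lemma}
\begin{proof}
By \eqref{eq:theta} it suffices to compute $\sum_u\sigma(u)u^lX(\beta+u,c)$ for $0\le l\le\mu$. Split $\mathcal U$ into its $\mu$ classes modulo $1$. For the class of $\tau_j$, the initial weight $\sigma(\tau_j-J)$ costs $\tO(P)$. The initial vector $X(\beta+\tau_j-J,c)$ costs $\tO(hP)$, by Lemma \ref{lem:hyp}(c).

For each $j$ and $l$ there remains a sum \eqref{eq:block} of length $2J$, with matrix $A(\beta+u,c)$ and ratio of weights $N(u)(u+1)^l/(D(u)u^l)$. Here $u\ne0$ and $D(u)\neq0$ on $\mathcal U$. The entries have $\tO(\mu+h)$ bits, so binary splitting costs $\tO(P+hP/\mu)$. There are $O(\mu^2)$ such sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Apply Proposition \ref{prop:remove} to the function $y\mapsto Z(-y)$ at the point $-b$, with matrix $B(-y)$ and
$$\rho=2\mu+1,\qquad G=\mu(\log P)^2,\qquad\text{so that}\qquad \lambda=\tO(P^{1/3}\mu^{2/3}),\qquad K=O(P^{2/3})=o(J).$$
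The disc $\Omega$ lies in $|y|\le J$, so Lemma \ref{lem:B} gives the hypotheses on the matrix. Lemmas \ref{lem:weights}(b) and \ref{lem:hyp}(a) give $\|Z\|\le2^{o(P)}$ there. By Lemma \ref{lem:Z}, the required values of $Z$ cost $\tO(\lambda\mu^2P)$. We thus obtain $Z(b)$, and hence $\Phi$, with error $O(2^{-P})$ in
$$O^*(\mu^3\lambda P)=O^*(\mu^{11/3}P^{4/3})$$
bit operations. By \eqref{eq:level1} and Lemma \ref{lem:S}, a further $O^*(P^{3/2}\mu^{-1/4})$ operations give $X(a',b)$ with error $P^{O(1)}2^{-P}$.

We return to $X(a,b)$ through the product $A(a,b)^{-1}\cdots A(a'-1,b)^{-1}$. By baby steps and giant steps, it costs $\tO(J^{1/2}P)=\tO(P^{3/2}\mu^{-1/2})$. The denominators $a+k+1-b$ in \eqref{eq:A} all have modulus at least $2^{-2p}$, and at most one has modulus below $\frac12$. So the product has norm at most $P^{O(J)}2^{2p}=2^{2p+o(p)}$. As $P=4p$, the error in $X(a,b)$ is at most $2^{-2p+o(p)}$. Lastly, Lemma \ref{lem:hyp}(b) moves the argument from $z_0$ to $z$ in $\tO(P^{3/2}\mu^{-1/2})$ operations, and at most doubles the error.

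The total cost is
$$O^*\big(P^{3/2}\mu^{-1/4}+P^{4/3}\mu^{11/3}\big).$$
Since $\mu\asymp P^{2/47}$, both terms have order $P^{70/47}$.
\end{proof}

\begin{example}\label{ex:U}
By Example \ref{ex:gamma}, the factor $\Gamma(b)$ costs less than $\M$. Hence ${}_1F_1(a;b;z)$ takes $O(p^{70/47+\varepsilon})$ bit operations at every point with $b\notin\Z_{\le0}$, the case $z=0$ being trivial. For $z\ne0$, Tricomi's function is given by \cite[\S13.2]{DLMF}
$$U(a,b,z)=\frac{\pi}{\sin\pi b}\left(\frac{\M(a,b,z)}{\Gamma(a-b+1)}-z^{1-b}\,\frac{\M(a-b+1,2-b,z)}{\Gamma(a)}\right).$$
It is entire in $a$ and $b$, so integer values of $b$ are handled by perturbation, as in Example \ref{ex:bessel}. The Whittaker and Coulomb wave functions are combinations of $\M$ and $U$ with elementary and gamma factors. All these functions therefore satisfy the same bound, for arbitrary complex parameters and argument.
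\end{example}

\begin{remark}\label{rem:three}
We have not tried to optimize the exponent $70/47$. With three free parameters, however, the present argument gives no gain at all. The block in Lemma \ref{lem:prod} would then have size $\tO(m^4H^2)$, and the matrix $S$ would cost $O^*(P^{8/5}\mu^{-2/5})$. This is below $P^{3/2}$ only for $\mu>P^{1/4}$, and for such $\mu$ our evaluation of the sum over the nodes is too expensive. Whether \eqref{eq:old} can be improved for the general Gauss function remains open.
\end{remark}

\end{document}
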